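\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{thm*}{Theorem}
\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\gap}{\mathrm{gap}}

\title{Dynamic Submodular Maximization in $\poly(\log\log)$ Update Time,\\ With and Without Predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number of oracle queries needed to maintain a $1/2-\epsilon$ approximation for monotone submodular maximization under a cardinality constraint $k$ over a stream of $n$ insertions and deletions. The known bounds per update are $\poly(\log n)$ and $\tilde O(k)$. Agarwal and Balkanski obtained $\poly(\log\eta,\log w,\log k)$ by preprocessing predicted insertion and deletion times, where $\eta$ elements are mispredicted by more than $w$ steps.

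Our main result is an algorithm in their model with amortized update time $\poly(\min\{\log k,\log\log(\eta+w)\})$. It is built on an algorithm that uses no predictions and has expected amortized update time $\poly(\min\{\log k,\log\log n\})$. Thus the update time of Agarwal and Balkanski can be reached without predictions or preprocessing, and both known prediction-free bounds improve exponentially.
\end{abstract}

\section{Introduction}

Maximizing a monotone submodular function under a cardinality constraint $k$ is a basic model for choosing a small set with good coverage, diversity, or influence. Offline, the greedy algorithm gives a $1-1/e$ approximation~\cite{NWF}. In the dynamic problem, the available elements change through a stream of $n$ insertions and deletions, and a good solution is required after each of them. The update time is the number of queries to the function per update.

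The approximation ratio of fast dynamic algorithms is well understood. A $1/2-\epsilon$ approximation can be maintained with $\poly(\log n)$ amortized update time~\cite{LMNTZ,B23}, or with $O(k\log^2k)$ update time~\cite{B24}. Chen and Peng~\cite{CP} showed that a $1/2+\epsilon$ approximation needs update time $n^{\tilde\Omega(\epsilon)}/k^3$ once $k$ exceeds a constant that depends on $\epsilon$.

Agarwal and Balkanski~\cite{AB} proposed to lower the update time with predictions. Their algorithm preprocesses a predicted insertion and deletion time for each element. If $\eta$ elements are mispredicted by more than $w$ steps, its amortized update time is $\poly(\log\eta,\log w,\log k)$. This bound returns to $\poly(\log n)$ when the predictions are poor, and it grows with $k$ even when they are nearly perfect.

\begin{center}
\emph{How much of the dependence on $n$, $k$, and the prediction error\\ is needed to maintain a $1/2-\epsilon$ approximation?}
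\end{center}

\subsection{Our contributions}

We use the prediction model and the error measure of~\cite{AB}. Our main result replaces the logarithms of $\eta$ and $w$ by double logarithms, and it pays only for the smaller of the error term and the cardinality term.\footnote{In asymptotic bounds, $\log x$ stands for $\log_2(2+x)$, and factors polynomial in $1/\epsilon$ are hidden. The notation $\tilde O$ also hides polylogarithmic factors.}

\begin{thm*}
For every constant $\epsilon>0$, there is a dynamic algorithm with predictions that achieves a $1/2-\epsilon$ approximation in expectation, makes $\tilde O(n)$ queries during precomputation, and has amortized update time
\[
O\big(\min\{\log k,\ \log\log(\eta+w)\}^7\big)
\]
simultaneously for all tolerances $w$.
\end{thm*}

The update time is constant, for all $k$ and $n$, when $\eta$ and $w$ are constant. Most of the work goes into the following result, which needs no predictions.

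\begin{thm*}
For every constant $\epsilon>0$, there is a dynamic algorithm without predictions or precomputation that maintains a $1/2-\epsilon$ approximation with probability $1$ and has expected amortized update time
$O(\min\{\log k,\log\log n\}^7)$.
\end{thm*}

Agarwal and Balkanski asked whether an update time like theirs is possible in the predicted-deletion model of~\cite{LS}, which allows no preprocessing. The second theorem answers this positively. By~\cite{CP}, its ratio $1/2$ cannot be increased. As in~\cite{AB}, the stream is oblivious and only oracle queries are counted. We have not optimized the exponent $7$. We do not reach a constant update time for arbitrary streams, and we do not know whether one is possible.

\paragraph*{Overview} Earlier algorithms keep $\Omega(\log n)$ levels and charge each update to all of them. We arrange for an average element to be charged to only $\poly(\log\log n)$ levels. An element is sampled only at the last level where its marginal contribution is large. Rebuilding can still push it through many levels, one after another. To stop this, each block of consecutive levels contains a \emph{gap}: a level of small weight that is rebuilt only after losing far more weight than it had when it was chosen. A separate reduction cuts the number of guesses of the optimum in which an element takes part from $O(\log k)$ to $O(\log\log n)$ on average. Finally, predictions reduce the stream to short streams of length $O(\eta+w+1)$.

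\subsection{Related work}

\paragraph*{Dynamic submodular maximization} The problem was introduced in~\cite{LMNTZ,Mon}. For matroid constraints, $\poly(\log n)$ update time was recently obtained with ratio $1/4-\epsilon$~\cite{B26}. We use the threshold $\OPT/(2k)$ and geometric guessing from~\cite{BMKK}, the rebuilding of suffixes of levels from~\cite{LMNTZ,B23}, and the binary search over levels from~\cite{B24}. Uniform sampling among elements of similar marginal contribution appears in~\cite{KZK}, and sampling inversely to the marginal contribution appears in~\cite{ZTG}. Levels indexed by density are used for dynamic set cover in~\cite{GKKP}. Charging the loss of a random representative to earlier deletions comes from dynamic matching~\cite{BGS,Sol}. Our martingale and union bound for adaptively chosen samples follow~\cite{BY}.

\paragraph*{Learning-augmented algorithms} Dynamic algorithms with predictions were studied in~\cite{BFNP,HSSY,LS}. The closest work to ours is~\cite{AB}. We keep its idea of working in phases, with a dynamic algorithm running on top of a precomputed deletion-robust set. Our precomputation uses the standard binary tree over time, which was combined with predictions in~\cite{LS}.

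\section{Preliminaries}

Let $f:2^V\to\mathbb R_{\ge0}$ and write $f_S(T)=f(S\cup T)-f(S)$. We assume that $f$ is monotone and submodular, i.e., $f_S(a)\ge f_T(a)\ge0$ whenever $S\subseteq T$. Subtracting a constant, we may assume $f(\emptyset)=0$. Let $\OPT(U)=\max\{f(S):S\subseteq U,|S|\le k\}$, and note that $\OPT(U\cup U')\le\OPT(U)+\OPT(U')$. We fix $\epsilon\le1/100$ and prove ratios $1/2-O(\epsilon)$ with an absolute constant. Rescaling $\epsilon$ gives the stated results.

\paragraph*{Dynamic submodular maximization} A stream has one update at each time $t\in[n]$. It is fixed in advance, and the algorithm knows $n$ or an upper bound that is used in its place. We may assume $k\le n$. Element $a$ is inserted at time $t_a^+$ and deleted at time $t_a^-$, where an event that never happens has time $\infty$. A reinserted element is treated as a new copy. The active elements are $V_t=\{a:t_a^+\le t<t_a^-\}$, and $\OPT_t=\OPT(V_t)$. At time $t$, the algorithm outputs $S_t\subseteq V_t$ with $|S_t|\le k$. Its amortized update time is the number of queries made during the stream divided by $n$. As in~\cite{AB}, queried sets may contain inactive elements.

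\paragraph*{Dynamic submodular maximization with predictions} Before the stream, the algorithm receives predictions $(\hat t_a^+,\hat t_a^-)$ for all $a\in V$, where $|V|=O(n)$, and it may make queries.

\begin{definition}[\cite{AB}]
For an integer tolerance $w\ge0$, the prediction error $\eta$ is the number of elements with $|\hat t_a^+-t_a^+|>w$ or $|\hat t_a^--t_a^-|>w$, where $|\infty-\infty|=0$.
\end{definition}

\subsection{The algorithmic framework}

A sequence is \emph{$\tau$-greedy} for a submodular function $g$ if each element has marginal contribution at least $\tau$ to its predecessors. Subsequences inherit this property. For $\gamma>0$, the function $g^\gamma=\min\{f/\gamma,1\}$ is monotone and submodular. Let $S_{\le k}$ consist of the first $k$ elements of a sequence $S$, or all of them if there are fewer. If $S$ is $\frac1{2k}$-greedy for $g^\gamma$, then the cases $|S|\ge k$ and $|S|<k$ give
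\begin{equation}\label{eq:prefix}
f(S_{\le k})\ge\gamma\cdot\min\{1/2,\ g^\gamma(S)\}.
\end{equation}

\begin{definition}\label{def:threshold}
A \emph{threshold algorithm} is given a monotone submodular $g:2^V\to[0,1]$ with $g(\emptyset)=0$, and $\tau\in(0,1/2]$. After each update it outputs a $\tau$-greedy sequence $S$ of active elements such that, for every set $O$ of active elements,
\[
g(S)\ge g(O)-\tau|O|-20\epsilon .
\]
\end{definition}

A \emph{guess} is an integer power of $1+\epsilon$. By~\eqref{eq:prefix}, a threshold algorithm run on $g^\gamma$ with $\tau=\frac1{2k}$ yields value at least $(1/2-20\epsilon)\gamma$ whenever its elements have optimum at least $\gamma$. Section~\ref{sec:threshold} constructs a threshold algorithm, and Section~\ref{sec:guess} decides which elements to give to which guesses. Sections~\ref{sec:pre} and~\ref{sec:full} add the predictions.

\section{The Warm-Up Algorithm}

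We start with an insertion-only procedure $\textsc{Sample}(g,\tau,\rho)$, which is used twice later. It keeps a sequence $B$ and a set $R$, both initially empty. To process $a$, it computes $\omega=g_B(a)$. If $\omega<\tau$, it discards $a$. Otherwise it appends $a$ to $B$, with \emph{weight} $\omega$, with probability $\min\{1,\rho/\omega\}$, and it adds $a$ to $R$ with the remaining probability. We write $\omega(B')$ for the total weight of $B'\subseteq B$.

\begin{lemma}\label{lem:sample}
Suppose that \textsc{Sample} processes distinct elements of $V$, where the elements and the stopping time may depend on earlier random choices.
\begin{enumerate}
\item $B$ is $\tau$-greedy, $g(B)=\omega(B)$, and $g(B')\ge\omega(B')$ for all $B'\subseteq B$. Every processed $a\notin R$ has $g_B(a)<\tau$.
\item If $U$ is fixed before the run and $p$ elements of $U$ are processed, then
$\rho\,\E|R\cap U|\le\E[\omega(B\cap U)]\le\rho\,\E[p]$.
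\end{enumerate}
\end{lemma}
\begin{proof}
The first part follows from submodularity. Given the past, a processed element adds expected weight at most $\rho$. It adds expected weight exactly $\rho$ whenever it can enter $R$. Summing over the processed elements of $U$ gives the second part.
\end{proof}

So a small \emph{density} $\rho$ makes $B$ robust to deletions, at the cost of leaving up to $1/\rho$ elements in $R$ in expectation. The next section uses a geometric sequence of densities.

\section{The Threshold Subroutine}\label{sec:threshold}

Let $g$ and $\tau$ be as in Definition~\ref{def:threshold}, let $|V|\le n$ with $n\ge16$, and set
\[
L=\min\{1/\tau,\ \log_2n\}.
\]
We allow \emph{adaptive insertions}. The elements have distinct deletion times that are fixed in advance and may lie after the end of the stream. Each element may be inserted at any earlier moment, or never, depending on past random choices. Until the proof of Theorem~\ref{thm:threshold}, we assume a known bound $N\le n$ on the number of insertions.

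For a sufficiently small absolute constant $c>0$, define
\begin{gather*}
\beta=\frac{c\epsilon^4}{\ln(3L)},\qquad
D=\Big\lceil\frac{2\ln(3L)}{\beta}\Big\rceil,\qquad
\theta=\frac\beta L,\qquad
\mu=\frac{\epsilon\theta}{8\ln(n/\theta)},\\
H=1+\Big\lceil\log_2\frac1{\max\{\tau,\mu\}}\Big\rceil,\qquad
\kappa=\frac\epsilon H,\qquad
\sigma=\frac{c\epsilon^2}{D},\qquad
M=\frac2{\kappa\sigma}.
\end{gather*}
Either $1/\tau=L$ or $1/\mu=\poly(L/\epsilon)$. Hence $H=O(\log L)$, $D=O(\log^2L)$, and $M=O(\log^3L)$. Also $M\ge\max\{440,16/\beta,2/\sigma\}$.

\paragraph*{The data structure} There are levels $0,\dots,J$. Level $j$ has density $\rho_j=M^j\theta/N$, and $J$ is the first level with $\rho_J>1$. Since $N/\theta\le n^2/\beta$, we have $J\le\frac12\log_2n+2\le\log_2n$.

Each level $j\ge1$ has a list of \emph{entries} and a set of \emph{members}. Entries are candidates for the solution, and members are the elements from which the level has sampled. Let $Q_j$ be the set of elements with an entry at a level $i\le j$. To \emph{append} $a$ to level $j$ is to create an entry for $a$ there. Its \emph{weight} is the value of $g_{Q_j}(a)$ just before it is created, which will always be at least $\tau$. Its \emph{price} is its weight divided by $\rho_j$. Each active element is either in a queue or \emph{located} at a level $j<J$. A located element may also wait in a \emph{bucket} $(j,m)$, where $m\in\{1,2,4,\dots\}$. A deleted element loses its location and leaves its bucket. It keeps its memberships, and its entries become \emph{dead}.

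The operation $\textsc{Reset}(j)$ \emph{clears} levels $j,\dots,J$, removing their entries and members. It also moves every element located at a level $i\ge j-1$ out of its location and bucket and into the queue. The clearings of a level divide time into its \emph{epochs}. We use the following quantities.
\begin{itemize}
\item $v_j$ is the total weight of level $j$, with $v_j=0$ for $j\notin[J]$.
\item $x_j$ is the weight of the dead entries of level $j$.
\item $y_j$ is the weight appended to levels $i<j$ during the current epoch of level $j$.
\item $\bar v_j=\sum_{i\ge j}M^{j-i}v_i$ and $u_j=\theta+v_{j-1}+\bar v_j$.
\end{itemize}
Each level also has an allowance $\alpha_j$, which is $0$ unless the level is a gap. The state is \emph{stable} if
\begin{equation}\label{eq:stable}
y_j<\kappa u_j\qquad\text{and}\qquad x_j<\epsilon u_j+\alpha_j\qquad\text{for all }j\in[J].
\end{equation}

\paragraph*{The gaps} Split $[J]$ into \emph{blocks} of $D$ consecutive levels, followed by a remainder of fewer than $D$ levels. To choose a gap for the block that starts at level $b$, set
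\[
A_j=\frac1L+\sum_{i=b}^{j-1}v_i\qquad(j\ge b).
\]
The \emph{gap} is an integer $j\ge b$ that maximizes $A_j(1+\beta)^{-j}$. It receives the allowance $\alpha_j=\epsilon A_j$. The gap and its allowance stay fixed until level $j$ is cleared, and then they are removed. Gaps are first chosen in the empty initial state.

\begin{algorithm}[H]
\caption{\textsc{Threshold}: processing one update}
\begin{algorithmic}[1]
\State Add the inserted element to the queue, or record the deletion
\While{the state is not stable or the queue is not empty}
\If{some level $j$ violates \eqref{eq:stable}} $\textsc{Reset}(j)$
\Else{} remove an element $a$ from the queue and call $\textsc{Place}(a)$
\EndIf
\EndWhile
\State Choose a gap for every block that has none
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[H]
\caption{$\textsc{Place}(a)$}
\begin{algorithmic}[1]
\State $j\gets$ the largest $j\in[J-1]$ such that $a$ is a member of level $j$ or $g_{Q_j}(a)\ge\max\{\tau,\rho_j\}$, or $0$ if there is none
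\State Locate $a$ at level $j$ and set $\omega\gets g_{Q_j}(a)$
\If{$g_{Q_{j+1}}(a)\ge\tau$} append $a$ to level $j+1$ as a \emph{filler}
\EndIf
\If{$j=0$ or $a$ is a member of level $j$} \textbf{return}
\EndIf
\If{$\omega\le\mu$}
\State Make $a$ a \emph{light} member of level $j$ and toss a coin with success probability $\rho_j/\omega$
\If{the coin succeeds, or level $j$ has more than $(2v_j+\theta)/\rho_j$ light members}
\State Append $a$ to level $j$
\EndIf
\Else
\State Put $a$ in the bucket $(j,m)$ with $m\rho_j\le\omega<2m\rho_j$
\If{the bucket holds $m$ elements}
\If{each element $e$ in it has $g_{Q_j}(e)\ge\max\{\tau,m\rho_j/2\}$}
\State Make them a \emph{group} of members of level $j$
\State Append a uniformly random element of the group to level $j$
\Else{} call them \emph{stranded} for as long as they keep this location
\EndIf
\State Empty the bucket
\EndIf
\EndIf
\end{algorithmic}
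\end{algorithm}

An entry of level $j<J$ is \emph{new} if it was created during the current epoch of level $j+1$. The output $S$ consists of the entries that are neither new nor dead, ordered by level and then by creation time.

Four facts follow directly from the description.
\begin{enumerate}
\item[(F1)] During an epoch of level $j$, no level $i\le j$ loses an entry, and an element located at a level $i<j$ stays there unless it is deleted.
\item[(F2)] An element located at level $j$ is not a member of any level $i>j$.
\item[(F3)] An element $a$ located at level $j$ has $g_{Q_{j+1}}(a)<\tau$, from the filler step of its placement onward.
\item[(F4)] A filler has price less than $1$, and it is removed before its element is placed again.
\end{enumerate}

\paragraph*{The approximation} This part of the analysis holds for all outcomes of the random choices.

\begin{lemma}\label{lem:apx}
In a stable state, the total weight is at most $2$ and at most $2L$ levels have entries. Every gap lies in its block, and \textsc{Threshold} is a threshold algorithm.
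\end{lemma}
\begin{proof}
Order the entries by level and then by creation time. The entries against which a weight was computed are all still present and precede that entry. Submodularity therefore gives
\begin{equation}\label{eq:level}
g(Q_j)-g(Q_{j-1})\le v_j .
\end{equation}
Conversely, suppose that an entry $e$ is not new and precedes an entry $e'$. Then $e$ was present when $e'$ was created. This is clear within a level, and otherwise the level of $e'$ has been cleared since $e$ was created. So, in any subsequence of entries that are not new, each entry contributes at least its weight to its predecessors. In particular, these entries have total weight at most $1$, the output $S$ is $\tau$-greedy, and $g(S)$ is at least the weight of $S$.

Let $W$ be the total weight and $\nu$ the number of levels with entries. Then $\nu\le\min\{W/\tau,J\}\le L\max\{W,1\}$. Any $\nu$ of the values $u_j$ sum to at most $\nu\theta+3W\le4\max\{W,1\}$. In a stable state, the new entries of level $j-1$ weigh at most $y_j<\epsilon u_j$. Thus $W\le1+4\epsilon\max\{W,1\}$. It follows that $W\le2$, that $\nu\le2L$, and that the new entries weigh at most $8\epsilon$.

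Gaps are chosen in stable states. The gap $j$ of the block starting at $b$ therefore satisfies $(1+\beta)^{j-b}\le A_j/A_b\le3L<(1+\beta)^D$, so it lies in the block. By (F1), the weights that defined its allowance have not decreased. The allowances of levels with entries thus sum to at most $\epsilon(\nu/L+W)\le4\epsilon$. By~\eqref{eq:stable}, the dead entries weigh at most $12\epsilon$.

We conclude from~\eqref{eq:level} that $g(S)\ge W-20\epsilon\ge g(Q_J)-20\epsilon$. After an update all active elements are located, so (F3) gives $g(O)\le g(Q_J)+\tau|O|$ for every set $O$ of active elements.
\end{proof}

\paragraph*{The update time} For the analysis, we extend the stream by deleting all remaining elements in the order of their deletion times. This only adds queries.

The \emph{size} of $\textsc{Reset}(j)$ is the value of $u_j/\rho_j$ just before it. It is a \emph{growth reset} if $y_j\ge\kappa u_j$, and a \emph{deletion reset} otherwise. Let $Z$ be the total size of all resets, $P$ the total price of all entries ever created, and $P_{\rm end}$ the price of the entries present at the end. Our goal is to bound
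\[
Y=Z+P_{\rm end}.
\]
Since $\textsc{Reset}(j)$ removes price $\bar v_j/\rho_j\le u_j/\rho_j$, we have $P\le Y$. The next lemma shows that $Y$ controls the work. Its proof and that of Lemma~\ref{lem:robust} are in Appendix~\ref{app}.

\begin{lemma}\label{lem:count}
The length of a run is bounded by a function of $N$ and $J$. Moreover:
\begin{enumerate}
\item Level $j$ has at most $(\theta+4v_j)/\rho_j$ members.
\item In a stable state, at most $5u_{j+1}/\rho_j$ elements are located at level $j$.
\item There are at most $N+8MZ+4HP$ calls to \textsc{Place}.
\end{enumerate}
\end{lemma}

For an epoch $E$ of level $j$, define its \emph{excess} as $X(E)=\max\{0,x_j-\epsilon\theta/2\}/\rho_j$, evaluated at the end of $E$. Let $K(E)$ be the number of members of level $j$ that are deleted during $E$. Let $X$ and $K$ be the sums of these quantities over all epochs of all levels. Let $X_\gap$ and $K_\gap$ be the sums over those epochs in which the level is chosen as a gap. We first charge $Y$ to $X$, and then $X$ to $K$.

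\begin{lemma}\label{lem:resets}
The growth resets have total size at most $\sigma Y$, and $Y\le4X/\epsilon+2N$.
\end{lemma}
\begin{proof}
A growth reset at level $j$ has size at most $y_j/(\kappa\rho_j)$. An entry of weight $\omega$ at level $i$ counts toward at most one such reset at each level $j>i$, and $\sum_{j>i}\omega/\rho_j\le2\omega/(M\rho_i)$. So these resets have total size at most $2P/(\kappa M)\le\sigma Y$.

Since $u_j\ge\theta$, a deletion reset at level $j$ ends an epoch $E$ of that level with
\begin{equation}\label{eq:excess}
X(E)\ge(\epsilon u_j/2+\alpha_j)/\rho_j .
\end{equation}
Its size is thus at most $2X(E)/\epsilon$. At the end all entries are dead, so the price of level $j$ is at most the excess of its last epoch plus $\theta/\rho_j$. As $\sum_{j\ge1}\theta/\rho_j\le N$, we get $Y\le\sigma Y+2X/\epsilon+N$. The claim follows from $\sigma\le1/2$.
\end{proof}

\begin{lemma}\label{lem:robust}
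For every $\delta\in[\beta,1]$,
\[
\E[X]\le\frac2\delta\E[K]+5\delta\,\E[Y]+N
\qquad\text{and}\qquad
\E[X_\gap]\le\frac2\delta\E[K_\gap]+5\delta\,\E[Y]+N .
\]
\end{lemma}

The trivial bound $K\le JN$ would lose a factor of about $\log n$. The gaps avoid this loss. Define the \emph{load} of a gap $j$ as $\lambda=110\beta A_j/\rho_j$, evaluated when the gap is chosen. Let $\Lambda$ be the total load of all gaps ever chosen.

\begin{lemma}\label{lem:cross}
We have $K\le D(2N+\Lambda)$ and $K_\gap\le2N+2\Lambda$.
\end{lemma}
\begin{proof}
Consider the moment at which a gap $j$ is chosen, and let $A=A_j$. By maximality, for all $s\ge0$,
\[
v_{j+s}\le A_{j+s+1}-A\le\big((1+\beta)^{s+1}-1\big)A\le2^{s+1}\beta A .
\]
Hence $\bar v_{j+s+1}\le2^{s+3}\beta A$. Since $\theta\le\beta A$, also $u_{j+s+1}\le11\cdot2^s\beta A$. By Lemma~\ref{lem:count}, the number of elements located at levels $j,j+1,\dots$ is at most
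\[
\sum_{s\ge0}55\,(2/M)^s\,\beta A/\rho_j\le\lambda ,
\]
and level $j$ has at most $9\beta A/\rho_j\le\lambda$ members.

Say that a deletion \emph{crosses} a block if the deleted element is a member of a level before the block and of a level after it. Suppose that the deletion of $a$ crosses the block of this gap while the gap exists. By (F2), $a$ is then located at a level larger than $j$. By (F1), $a$ was never located at a level smaller than $j$ while the gap existed. But $a$ was located at such a level when it became a member there. So $a$ was already active when the gap was chosen, and it was located at a level at least $j$. There are at most $\lambda$ such elements. Every block has a gap at the time of every deletion, so the total number of crossings is at most $\Lambda$.

If a deletion crosses $r$ blocks, the memberships of the element lie in at most $r+2$ parts of the partition of $[J]$. It is therefore a member of at most $D(r+2)$ levels, which gives the bound on $K$. It is also a member of at most $r+2$ current gaps, which accounts for at most $2N+\Lambda$ in $K_\gap$. The other deletions counted in $K_\gap$ occur in the epoch of a gap before the gap is chosen. Those elements are still members when it is chosen, so there are at most $\lambda$ of them per gap.
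\end{proof}

\begin{lemma}\label{lem:load}
We have $\Lambda\le440\sigma Y+N+(110\beta/\epsilon)X_\gap$.
\end{lemma}
\begin{proof}
If a gap $j$ is the first level of its block, then $\beta A_j=\theta$. Otherwise maximality gives $A_{j-1}\le A_j/(1+\beta)$, so $v_{j-1}\ge\beta A_j/2$. In both cases (F1) shows that, for as long as the gap exists,
\[
\lambda\le220(\theta+v_{j-1})/\rho_j .
\]
We split the gaps according to how they end.
\begin{enumerate}
\item The gaps $j>i$ removed by one call to $\textsc{Reset}(i)$ have total load at most
$\frac{220}M\sum_{j>i}(\theta+v_{j-1})/\rho_{j-1}\le\frac{440}M\,u_i/\rho_i$.
\item Since $\theta/\rho_0=N$, the gaps that are never removed have total load at most $\frac{220}M(2N+P_{\rm end})$.
\item A gap $j$ removed by a growth reset at level $j$ has load at most $220$ times the size of that reset.
\item A gap $j$ removed by a deletion reset at level $j$ ends an epoch with $X(E)\ge\alpha_j/\rho_j$, by~\eqref{eq:excess}. Its load is at most $(110\beta/\epsilon)X(E)$.
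\end{enumerate}
The first two cases contribute at most $\frac{440}M(Y+N)\le220\sigma Y+N$. The third contributes at most $220\sigma Y$, by Lemma~\ref{lem:resets}.
\end{proof}

\begin{theorem}\label{thm:threshold}
There is a threshold algorithm whose expected number of queries is $O(\log^6L)$ times the expected number of insertions, even under adaptive insertions.
\end{theorem}
\begin{proof}
All expectations are finite by Lemma~\ref{lem:count}. Let $\delta=880\beta/\epsilon$. Lemmas~\ref{lem:robust}, \ref{lem:cross} and~\ref{lem:load} give
\[
\E[\Lambda]\le440\sigma\E[Y]+N+\frac\delta8\Big(\frac4\delta\big(N+\E[\Lambda]\big)+5\delta\E[Y]+N\Big),
\]
and so $\E[\Lambda]\le(880\sigma+2\delta^2)\E[Y]+4N$. Next we combine Lemmas~\ref{lem:resets} and~\ref{lem:cross} with Lemma~\ref{lem:robust}, now applied with parameter $\epsilon/80$:
\begin{align*}
\E[Y]&\le\frac4\epsilon\Big(\frac{160D}\epsilon\big(2N+\E[\Lambda]\big)+\frac\epsilon{16}\E[Y]+N\Big)+2N\\
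&\le\Big(\frac14+\frac{640D}{\epsilon^2}(880\sigma+2\delta^2)\Big)\E[Y]+O(DN).
\end{align*}
Here $D\sigma/\epsilon^2=c$ and $D\delta^2/\epsilon^2\le3\cdot880^2c$. For small $c$, the coefficient of $\E[Y]$ is at most $1/2$, so $\E[Y]=O(DN)$. By Lemma~\ref{lem:count}, the expected number of placements is $O(MDN)=O(N\log^5L)$.

Placements start in stable states, where at most $2L$ levels have entries. The condition $g_{Q_j}(a)\ge\max\{\tau,\rho_j\}$ is monotone in $j$, and $Q_j$ changes only at levels with entries. Binary search therefore finds $j$ with $O(\log L)$ queries. Testing a full bucket costs $O(1)$ queries per element, which we charge to the placement that put the element there. Checking stability and choosing gaps use only stored weights. The expected number of queries is thus $O(N\log^6L)$.

Finally, we remove the bound $N$ by doubling. For $i=0,1,\dots$, when the number of insertions first exceeds $2^{i-1}$, we start a fresh run with $N=\min\{2^i,n\}$ and insert the active elements into it. The bound above applies to each run conditionally on the past. The values of $N$ used sum to at most four times the number of insertions.
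\end{proof}

From now on, \textsc{Threshold} denotes the algorithm of Theorem~\ref{thm:threshold}.

\section{The Guess Subroutine}\label{sec:guess}

The usual reduction gives each element to $O(\log k)$ guesses. To do better, we label each element when it arrives. Elements with small labels are jointly negligible for large guesses. For most elements, the optimum never falls far below the label while they are active. We ignore elements with $f(a)=0$, and we set
\[
\Psi=8\log_2^2(2k),\qquad I=\lceil\log_2(n\Psi)\rceil,\qquad C=4I+6 .
\]

\paragraph*{The labels} A \emph{scale} is an integer power of $2$. Each scale $h$ has a \emph{filter}, which moves through stages $0,\dots,I$. In stage $i<I$, it runs a fresh copy of $\textsc{Sample}(g^h,\frac1{2k},2^{-i})$. To \emph{test} an element, it processes the element and answers \emph{high} if the element enters $R$, and \emph{low} otherwise. The next stage starts as soon as $g^h(B)\ge1/2$, so we always have $|B|\le k$. In stage $I$, every answer is high. A \emph{restart} returns the filter to a fresh stage $0$. All filters are restarted at time $0$, and unused filters are not stored.

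When $a$ arrives, we declare it high at the largest scale below $f(a)$, and low at the smallest scale that is at least $kf(a)$. Binary search between these scales makes $O(\log\log k)$ tests and finds a scale $h$ such that $a$ is low at $h$ and high at $h/2$. The label of $a$ is $\ell(a)=h$. We call $a$ \emph{relevant} to a guess $\gamma$ if $\epsilon\gamma\le\min\{kf(a),C\ell(a)\}$.

For each guess $\gamma$, let $\mathcal T_\gamma$ be a copy of \textsc{Threshold} for $g^\gamma$ and $\tau=\frac1{2k}$, with output $S^\gamma$.

\begin{algorithm}[H]
\caption{\textsc{Guess}: processing the update at time $t$}
\begin{algorithmic}[1]
\State Label the inserted element, or remove the deleted element from every $\mathcal T_\gamma$ that contains it
\State $\gamma_t\gets0$ and $S_t\gets\emptyset$
\For{each guess $\gamma\le k\max_{a\in V_t}f(a)$, in decreasing order (none if $V_t=\emptyset$)}
\State Insert into $\mathcal T_\gamma$ every active element that is relevant to $\gamma$ and not yet in it
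\If{$f(S^\gamma_{\le k})\ge(1/2-20\epsilon)\gamma$} set $\gamma_t\gets\gamma$ and $S_t\gets S^\gamma_{\le k}$, and leave the loop
\EndIf
\EndFor
\State Restart the filters of all scales $h\ge\gamma_t$, and \textbf{return} $S_t$
\end{algorithmic}
\end{algorithm}

\paragraph*{The approximation} The restarts keep the labels consistent with the optimum.

\begin{lemma}\label{lem:guess}
At every time $t$, we have $\OPT_t/2\le\gamma_t\le4\OPT_t$ and $f(S_t)\ge(1/2-O(\epsilon))\OPT_t$.
\end{lemma}
\begin{proof}
We use induction on $t$, and we may assume $\OPT_t>0$. The active elements with label $h$ are of three kinds.
\begin{enumerate}
\item Those declared low at $h$ have $f(a)\le h/k$, so their optimum is at most $h$.
\item Those tested before the last restart of the filter, at time $t'<t$, lie in $V_{t'}$. By induction, their optimum is at most $2\gamma_{t'}\le2h$.
\item The others were found low in one of at most $I$ stages. While $g^h(B)<1/2$, Lemma~\ref{lem:sample} shows that any set $O$ of at most $k$ low elements of the stage has $g^h(O)<1$, that is, $f(O)<h$. The element that ends the stage has $f(a)\le h$. So each stage contributes at most $2h$.
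\end{enumerate}
The total is at most $(2I+3)h$. Summing over scales, the active elements with label at most $z$ have optimum at most $Cz$. Hence the active elements that are not relevant to $\gamma$ have optimum at most $2\epsilon\gamma$.

If $\gamma\le\OPT_t/(1+2\epsilon)$, the relevant elements therefore have optimum at least $\gamma$, and the loop stops if it reaches $\gamma$. Thus $\gamma_t\ge\OPT_t/((1+\epsilon)(1+2\epsilon))$. Finally, $\OPT_t\ge f(S_t)\ge(1/2-20\epsilon)\gamma_t\ge\gamma_t/4$.
\end{proof}

\paragraph*{The update time} Let $\phi(a)=\min\{\OPT_t:a\in V_t\}$, so that $\phi(a)\ge f(a)$. A test of $a$ at scale $h$ is \emph{misleading} if the answer is high and $\phi(a)<h/\Psi$.

\begin{lemma}\label{lem:mislead}
The expected number of misleading tests is at most $4/\Psi$ times the expected number of tests.
\end{lemma}
\begin{proof}
Consider the filter of scale $h$ from a restart at time $t_0$ until its next restart. Let $t_1$ be the first time after $t_0$ with $\OPT_{t_1}<h/\Psi$. If there is no such time, no test in this period is misleading. Otherwise $\gamma_{t_1}\le h$ by Lemma~\ref{lem:guess}, so the period ends by time $t_1$. An element with a misleading test in the period is inserted in $(t_0,t_1]$ and is active at some time $t\ge t_1$. It therefore lies in $U=V_{t_1}$, a set that is determined when the period starts.

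In each stage, $\omega(B\cap U)\le g^h(B\cap U)\le1/\Psi$, because $|B|\le k$. By Lemma~\ref{lem:sample}, a stage $i<I$ that has started makes at most $2^i/\Psi$ misleading tests in expectation. The same bound holds for stage $I$, since $n\le2^I/\Psi$. Stage $0$ never answers high.

A stage $i\ge1$ starts only after stage $i-1$ has collected weight $\omega(B)\ge1/2$. So $2^i/\Psi$ is at most $4/\Psi$ times the value of $2^{i-1}\omega(B)$ in the preceding stage. By Lemma~\ref{lem:sample} with $U=V$, the expectation of this value is at most the expected number of tests in that stage. Summing over all stages, periods, and scales proves the lemma.
\end{proof}

\begin{theorem}\label{thm:free}
For every constant $\epsilon>0$, there is a dynamic algorithm without predictions that maintains a $1/2-\epsilon$ approximation with probability $1$ and has expected amortized update time $O(\min\{\log k,\log\log n\}^7)$.
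\end{theorem}
\begin{proof}
We use \textsc{Guess}, whose approximation is given by Lemma~\ref{lem:guess}. If $a$ is inserted into $\mathcal T_\gamma$ at time $t$, then $\gamma\ge\gamma_t\ge\phi(a)/2$ and $a$ is relevant to $\gamma$. So $f(a)/2\le\gamma\le kf(a)/\epsilon$, which leaves $O(\log k)$ guesses.

Suppose that $a$ has no misleading test. It is high at $\ell(a)/2$, by a test or by declaration, and in both cases $\phi(a)\ge\ell(a)/(2\Psi)$. Then $\ell(a)/(4\Psi)\le\gamma\le C\ell(a)/\epsilon$, which leaves $O(\log(C\Psi))=O(\log\log n)$ guesses. By Lemma~\ref{lem:mislead}, the other elements cause $O(n\log k\log\log k/\Psi)=O(n)$ insertions in expectation.

The expected number of insertions into all the $\mathcal T_\gamma$ is thus $O(n\min\{\log k,\log\log n\})$. These insertions are adaptive, but the deletion times are those of the stream. So Theorem~\ref{thm:threshold} applies, with $\log L=O(\min\{\log k,\log\log n\})$. The value $f(S^\gamma_{\le k})$ needs a new query only after an update to $\mathcal T_\gamma$. The labels cost $O(n\log\log k)$ queries, which is within the bound since $k\le n$.
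\end{proof}

\section{The Precomputations Subroutine}\label{sec:pre}

Let $\hat V_t=\{a:\hat t_a^+\le t<\hat t_a^-\}$ be the predicted active set. The following is a two-sided version of an observation in~\cite{AB}.

\begin{lemma}\label{lem:diff}
For every $t$ and every tolerance $w$, we have $|V_t\triangle\hat V_t|\le\eta+2w$.
\end{lemma}
\begin{proof}
If $a\in V_t\triangle\hat V_t$, then for its insertion or its deletion, exactly one of the true and predicted times is at most $t$. If $a$ is not counted in $\eta$, the true time lies in $(t-w,t+w]$. At most $2w$ updates occur in this interval.
\end{proof}

We may assume $f(V)>0$. Let $\Gamma$ be the set of guesses between half the smallest positive singleton value and $8f(V)$. Take a balanced binary tree with leaves $1,\dots,n$. Assign each element $a$ to the $O(\log n)$ maximal nodes whose leaves all lie in $[\hat t_a^+,\hat t_a^-)$. The path from the root to leaf $t$ then contains each element of $\hat V_t$ once, and no other element.

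For each $\gamma\in\Gamma$ and each $d\in\{1,2,4,\dots\}$ with $d\le2|V|$, \textsc{Precomputations} runs $\textsc{Sample}(g^\gamma,\frac1{2k},\epsilon/d)$ down the tree. Each node copies the state of its parent and processes its own elements. We make one change: once $|R|\ge d/\epsilon^2$, every element that is not discarded is appended to $B$. The first part of Lemma~\ref{lem:sample} is unaffected. Let $(B_t^{\gamma,d},R_t^{\gamma,d})$ be the state at leaf $t$.

\begin{lemma}\label{lem:pre}
\textsc{Precomputations} makes $\tilde O(n)$ queries. We always have $|R_t^{\gamma,d}|\le d/\epsilon^2+1$. For every fixed set $U$ with $|U|\le2d$, we have $\E[\omega(B_t^{\gamma,d}\cap U)]\le3\epsilon$.
\end{lemma}
\begin{proof}
If $\gamma>2kf(a)$, then $a$ is discarded. If $\gamma\le f(a)$, then $g^\gamma_B(a)=1-\omega(B)$. So only $O(\log k)$ guesses require a query for $a$, and the total is $O(n\log^2n\log k)$. The size bound holds by construction.

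Couple the run on the path to $t$ with an unchanged run of \textsc{Sample}. By Lemma~\ref{lem:sample}, the unchanged run has $\E[\omega(B\cap U)]\le2\epsilon$ and $\E|R|\le d/\epsilon$. By Markov's inequality, the runs differ with probability at most $\epsilon$. The claim follows because $\omega(B)\le1$.
\end{proof}

\section{The Full Algorithm}\label{sec:full}

\subsection{The UpdateSol subroutine}

\textsc{UpdateSol} works in phases. For a phase that starts at time $s$, let $d$ be the smallest power of two that is at least $\max\{1,|V_s\triangle\hat V_s|\}$. The phase covers times $s,\dots,s+d-1$. The phases are deterministic, and they do not require knowledge of $\eta$ or $w$. Within a phase, write $B^\gamma=B_s^{\gamma,d}$ and $R^\gamma=R_s^{\gamma,d}$, and define
\[
V_t^\gamma=(V_t\cap R^\gamma)\cup(V_t\setminus\hat V_s),\qquad
\gamma^\star=\min\{\gamma\in\Gamma:g^\gamma(B^\gamma)<1/2\}.
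\]
The minimum exists because the largest guess is at least $4f(V)$. During the phase, \textsc{UpdateSol} maintains the following candidates and outputs the best one.
\begin{itemize}
\item For each $\gamma\in\Gamma\cap[\gamma^\star/8,\gamma^\star/\epsilon]$, it runs \textsc{Threshold} on the elements $V_t^\gamma$, with function $g^\gamma_{B^\gamma}$ and $\tau=\frac1{2k}$. Let $S^\gamma$ be its output, and let $T^\gamma$ be $B^\gamma\cap V_t$ followed by $S^\gamma$. The candidate is $T^\gamma_{\le k}$.
\item It runs the algorithm of Theorem~\ref{thm:free} on the elements $V_t^{\gamma^\star}$, with function $f$. Its output is the last candidate.
\end{itemize}
Each run starts afresh by inserting its initial elements. It sees at most $d/\epsilon^2+1+2d$ elements, so we give it the length bound $\lceil4d/\epsilon^2\rceil$ in place of $n$.

\begin{lemma}\label{lem:full}
At every time $t$, the output satisfies $\E[f(S_t)]\ge(1/2-O(\epsilon))\OPT_t$.
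\end{lemma}
\begin{proof}
Assume $\OPT_t>0$. For a guess $\gamma$, let $\Delta^\gamma=\omega(B^\gamma\setminus V_t)$. Since $|\hat V_s\setminus V_t|\le2d$, Lemma~\ref{lem:pre} gives $\E[\Delta^\gamma]\le3\epsilon$ for each fixed guess. Now let $\gamma$ be the largest guess that is at most $\OPT_t$, and let $\gamma'$ be the smallest guess that is at least $4\OPT_t$. Both lie in $\Gamma$, and $\gamma'\le8\gamma$.

By~\eqref{eq:prefix}, the active part of $B^{\gamma'}$ has weight at most $1/4$. If $\gamma^\star>\gamma'$, then $\omega(B^{\gamma'})\ge1/2$, and so $\Delta^{\gamma'}\ge1/4$. This has probability at most $12\epsilon$. Otherwise $\gamma\ge\gamma^\star/8$, and there are two cases.
\begin{enumerate}
\item $\gamma>\gamma^\star/\epsilon$. By Lemma~\ref{lem:sample}, any set of at most $k$ elements of $\hat V_s\setminus R^{\gamma^\star}$ has value less than $1$ under $g^{\gamma^\star}$. Hence $\OPT(V_t\setminus V_t^{\gamma^\star})<\gamma^\star<\epsilon\OPT_t$. The last candidate then has value at least $(1/2-\epsilon)(1-\epsilon)\OPT_t$.
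\item $\gamma\le\gamma^\star/\epsilon$. Write $g=g^\gamma$ and $B=B^\gamma$. Let $O$ be an optimal solution and $O'=O\cap V_t^\gamma$. Since $O\setminus O'\subseteq\hat V_s\setminus R^\gamma$,
\begin{align*}
1=g(O)&\le g(B)+g_B(O')+|O\setminus O'|/(2k)&&\text{Lemma~\ref{lem:sample}}\\
&\le g(B)+g_B(S^\gamma)+1/2+20\epsilon&&\text{Definition~\ref{def:threshold}}\\
&\le g(B\cap V_t)+\Delta^\gamma+g_B(S^\gamma)+1/2+20\epsilon&&\text{Lemma~\ref{lem:sample}}\\
&\le g(T^\gamma)+\Delta^\gamma+1/2+20\epsilon&&\text{submodularity.}
\end{align*}
The sequence $T^\gamma$ is $\frac1{2k}$-greedy, so~\eqref{eq:prefix} gives $f(T^\gamma_{\le k})\ge(1/2-20\epsilon-\Delta^\gamma)\gamma$.
\end{enumerate}
Thus $f(S_t)\ge(1/2-O(\epsilon)-\Delta^\gamma)\OPT_t$ outside an event of probability at most $12\epsilon$. Taking expectations completes the proof.
\end{proof}

\subsection{The main result}

\begin{theorem}\label{thm:main}
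For every constant $\epsilon>0$, there is a dynamic algorithm with predictions that achieves a $1/2-\epsilon$ approximation in expectation, makes $\tilde O(n)$ queries during precomputation, and has amortized update time $O(\min\{\log k,\log\log(\eta+w)\}^7)$ simultaneously for all tolerances $w$. Both query bounds hold with probability $1$.
\end{theorem}
\begin{proof}
We combine \textsc{Precomputations} and \textsc{UpdateSol}. Lemma~\ref{lem:pre} bounds the precomputation. Conditionally on the precomputation, a phase consists of $O(1)$ runs on fixed streams of length $O(d)$, and choosing the best candidate takes $O(1)$ queries per step. By Theorems~\ref{thm:threshold} and~\ref{thm:free}, the expected number of queries in the phase is at most a known quantity
\[
q(d)=O\big(d\cdot\min\{\log k,\log\log d\}^7\big).
\]
If a phase reaches $q(d)/\epsilon$ queries, we stop querying and output $\emptyset$ until it ends. This happens with probability at most $\epsilon$, so the ratio in Lemma~\ref{lem:full} decreases by at most $\epsilon$.

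Every phase except the last lasts $d$ steps, and the last has $d\le2|V|$. So the values of $d$ sum to $O(n)$. By Lemma~\ref{lem:diff}, each of them is at most $2(\eta+2w+1)$, for every $w$. Summing $q(d)/\epsilon$ over the phases gives the update time.
\end{proof}

\appendix
\section{Missing Proofs from Section~\ref{sec:threshold}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
\emph{Termination.} An element has at most one entry per level at any time, and a deleted element is never appended. So an epoch has at most $N$ entries. There are at most $N$ deletion resets at each level, since each removes a dead entry of that level. A growth reset at level $j$ requires an entry to have been created at a smaller level in the current epoch of level $j$. By induction on $j$, the numbers of epochs and entries of level $j$ are bounded by a function of $N$ and $j$. Each reset adds at most $N$ elements to the queue, so the length of the run is bounded.

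\emph{Members.} Level $j$ has at most $(2v_j+\theta)/\rho_j$ light members. Indeed, a new light member that would break this bound is appended with weight at least $\rho_j$. A group of size $m$ creates an entry of weight at least $m\rho_j/2$, so the groups have at most $2v_j/\rho_j$ members in total. This proves part 1.

\emph{Buckets.} Consider the placement that put a waiting element $a$ in bucket $(j,m)$. After the filler step, $g_{Q_{j+1}}(a)<\tau\le g_{Q_j}(a)$. So level $j+1$ has an entry, and $v_{j+1}\ge\tau$. By~\eqref{eq:level},
\[
m\rho_j\le g_{Q_j}(a)\le g(Q_{j+1})-g(Q_j)+g_{Q_{j+1}}(a)\le2v_{j+1}.
\]
The weight $v_{j+1}$ does not decrease while $a$ waits. Since the values of $m$ are powers of two, the buckets of level $j$ hold at most $4v_{j+1}/\rho_j$ elements.

An element located at level $j\ge1$ is a member of that level, waits in a bucket, or is stranded. Hence the number of elements located at level $j$ that are not stranded is at most
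\begin{equation}\label{eq:located}
(\theta+4v_j+4v_{j+1})/\rho_j\le4u_{j+1}/\rho_j .
\end{equation}
This also holds for $j=0$, because $\theta/\rho_0=N$.

\emph{Stranded elements.} An element entering a bucket has $\omega\in[\max\{\tau,\mu\},1]$, so each level uses at most $H$ buckets. Suppose that the test of bucket $(j,m)$ fails because of an element $e$. Let $y$ be the weight appended to levels $i\le j$ since $e$ entered the bucket. The marginal contribution of $e$ to $Q_j$ has fallen from at least $\max\{\tau,m\rho_j\}$ to below $\max\{\tau,m\rho_j/2\}$. So some entry was appended, and $y\ge\tau$. The fall is also at most the increase in $g(Q_j)$, which is at most $y$. Whether or not $m\rho_j/2\le\tau$, we get $y\ge m\rho_j/2$.

Thus the test strands $m\le2y/\rho_j$ elements. The relevant time intervals are disjoint for different tests of the same bucket, and each lies within an epoch of level $j+1$. So at most $2Hy_{j+1}/\rho_j$ stranded elements are located at level $j$. In a stable state this is at most $u_{j+1}/\rho_j$, which together with~\eqref{eq:located} proves part 2.

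Over the whole run, an entry of weight $\omega$ at level $i$ accounts for at most $2H\sum_{j\ge i}\omega/\rho_j\le4H\omega/\rho_i$ strandings. So there are at most $4HP$ strandings. Summing the left side of~\eqref{eq:located} shows that the number of other elements that $\textsc{Reset}(j)$ adds to the queue is at most
\[
(2\theta+4\bar v_{j-1}+4\bar v_j)/\rho_{j-1}\le8Mu_j/\rho_j .
\]
Adding the at most $N$ insertions proves part 3.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:robust}]
We show that every epoch $E$ satisfies
\begin{equation}\label{eq:epoch}
X(E)\le\frac2\delta K(E)+r(E),
\end{equation}
where the $r(E)$ are nonnegative and $\E[\sum_Er(E)]\le5\delta\E[P]+N$. Summing~\eqref{eq:epoch} over all epochs, or over the epochs of gaps, and using $P\le Y$ then proves both claims. Let $j$ be the level of $E$. We treat the three kinds of entries separately.

\emph{Fillers.} We include the price of the dead fillers in $r(E)$. By (F4), each deletion kills at most one filler, of price less than $1$. The total is at most $N$.

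\emph{Groups.} Marginal contributions only decrease while elements wait in a bucket. So the entry of a group of size $m$ has price in $[m/2,2m)$. Call the entry \emph{early} if its element is among the first $\lfloor\delta m\rfloor$ elements of the group to be deleted. The deletion times are fixed, so this has probability at most $\delta$ given the past. We include the price of the early entries in $r(E)$. Their expected total price is at most $2\delta$ times the expected total size of all groups, and hence at most $4\delta\E[P]$. If an entry that is not early dies during $E$, then more than $\delta m$ members of its group are deleted during $E$. Its price is at most $2/\delta$ times their number.

\emph{Light members.} Let $\omega_i$ be the weight appended if the $i$-th coin of $E$ succeeds, and let $\omega_i=0$ if it fails. Let $t_i$ be the deletion time of the corresponding element, which is determined before the toss. We have $0\le\omega_i\le\mu$, and $\omega_i$ has mean $\rho_j$ given the past. On $[0,1]$ we have $e^z\le1+2z$ and $e^{-z}\le1-z/2$. Hence, for every fixed $T$, the processes
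\[
\exp\Big(\frac1\mu\sum_{i\le p,\ t_i\le T}(\omega_i-2\rho_j)\Big)
\qquad\text{and}\qquad
\exp\Big(\frac1\mu\sum_{i\le p}(\rho_j/2-\omega_i)\Big),
\]
indexed by $p$ and stopped when $E$ ends, are nonnegative supermartingales that start at $1$. Call $E$ \emph{bad} if one of these sums ever exceeds $\epsilon\theta/2$, where $T$ ranges over the at most $n$ deletion times. Condition on the history up to the first coin of $E$. By the maximal inequality for supermartingales and a union bound, $E$ is bad with probability at most
\[
(n+1)\,e^{-\epsilon\theta/(2\mu)}=(n+1)(\theta/n)^4 .
\]

If $E$ is bad, we include all of $X(E)$ in $r(E)$. Each entry of a level contributes at least its weight to the earlier entries of that level, so $v_j\le1$ and $X(E)\le1/\rho_j\le n/\theta$. Each epoch with a coin therefore adds at most $\theta\le\delta$ in expectation. Every coin creates expected price at least $1$, so the expected number of such epochs is at most $\E[P]$. The bad epochs contribute at most $\delta\E[P]$ in total.

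Suppose that $E$ is not bad. The second sum shows that $p\rho_j\le2v_j+\theta$ after any failed $p$-th coin, so no element is appended after a failed coin. Take $T$ to be the time of the last deletion before $E$ ends; if there is none, no entry is dead. The first sum shows that the dead entries of light members weigh at most $\epsilon\theta/2$ plus $2\rho_j$ times the number of light members deleted during $E$.

The groups and the light members of an epoch are disjoint, and the term $\epsilon\theta/2$ is subtracted in the definition of $X(E)$. Adding the three bounds gives~\eqref{eq:epoch}.
\end{proof}

\end{document}
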